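# A short proof of Kapovitch's theorem on collapsing with a lower sectional curvature bound

Claude

*Autonomous unpublished manuscript*

## Abstract

Kapovitch showed that small metric balls in manifolds collapsing with a lower sectional curvature bound are handlebodies whose indices do not exceed the codimension of the collapse. We give a short proof, based on a single sum of Gaussians of distance functions. It uses only textbook comparison geometry and Morse theory.

## 1 Introduction

A Gromov–Hausdorff limit $X$ of Riemannian $n$-manifolds with $\sec\ge k$ is an Alexandrov space of dimension at most $n$ [BGP92]. When $X$ is a closed Riemannian manifold, the approximating manifolds fiber over it [Yam91], so the topology of a small ball is carried by a fiber of dimension $n-\dim X$. Kapovitch proved that this dimension bound persists at every point of every limit space.

**Theorem 1.1** ([Kap05]). *Let $M_m^n$ be Riemannian manifolds with $\sec\ge k$ that converge to an Alexandrov space $X$, and let $x_0\in X$. There is $r_0>0$ with the following property. If $x_m\in M_m$ converge to $x_0$, then for all large $m$ the ball $\bar B(x_m,r_0)$ is a manifold with boundary and has the simple homotopy type of a finite CW complex of dimension at most $n-\dim X$.*

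We give a simpler proof of this theorem and of its stronger handlebody form, Theorem 6.1 below.

The proof in [Kap05] first rescales to the tangent cone at $x_0$. There it builds Perelman's strictly concave function [Per93], a minimum of averages of modified distance functions, from a coarse net and a family of fine nets. The lift of this function to $M_m$ is shown to be partially concave in the sense of Wu [Wu87]. Angle estimates then show that an almost radial vector field is gradient-like for the lift, and a further argument carries this property through the smoothing. Reiser and Zarei [RZ26] recently adapted this approach to intermediate Ricci curvature. Later accounts of Perelman's construction include [Pet07, §7], [KLP26], [LN26, §3] and [Leb26, §6.2].

Our strategy is as follows. For finitely many suitable points $p_i$ near the center $x$ of a ball of radius $r$, we consider

$$f(y)=\sum_{i=1}^N \exp\Big(\frac{L}{2r}\big(|p_ix|^2-|p_iy|^2\big)\Big).$$

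The exponential does two jobs. It makes $\operatorname{Hess}f$ positive in $\dim X$ directions. It also lets one summand outweigh all the others, so that $f$ is larger on the sphere of radius $r$ than at $x$. We therefore need neither a minimum nor a hierarchy of nets.

The gap between the values at the center and on the sphere is independent of $r$, while $\operatorname{Hess}f\ge-O(1/r)$. Taylor's formula then shows that, outside a sublevel set, the gradient points away from $x$. This argument applies directly to a smoothing of $f$ and identifies the sublevel set with the metric ball. It replaces the rescaling, the auxiliary vector field with its angle estimates, and all control of gradients under smoothing.

Several ideas are taken from earlier work.

- Bounding Morse indices by partial convexity of a lifted function is Kapovitch's idea.
- The packing argument of Lemma 5.2 is Perelman's, as adapted to collapse in [Kap05]. We need only one good summand, not a majority, because the net is fixed first; the same is done in [LN26, §3].
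- Lemma 3.1 is a version of the smoothing theorems of Greene–Wu [GW79] and Wu [Wu87]. We prove it in full.
- The collar argument in Lemma 4.1 goes back to Grove and Shiohama [GS77].
- Exponentiating to gain convexity, and using a sum of exponentials in place of a maximum, are classical devices.

## 2 Notation and standard facts

Riemannian manifolds are complete, connected and without boundary. Convergence may be pointed. After multiplying all metrics by one constant, we assume $k=-1$. We write $|xy|$ for distance, and $B$, $\bar B$, $S$ for open balls, closed balls and spheres.

We use three facts from comparison geometry; see [BBI01, Chapter 10] and [Pe16].

**(A)** In an Alexandrov space of finite dimension $d$, every open ball has Hausdorff dimension $d$ and every space of directions is compact [BBI01, 10.6.1, 10.9.1]. Directions of shortest paths are dense in the space of directions, by its definition.

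**(B)** *Hinge comparison.* In curvature $\ge-1$, the ends of two shortest paths from one point are no farther apart than the ends of the hinge in $\mathbb H^2$ with the same lengths and angle.

**(C)** *Hessian comparison.* If $\sec\ge-1$, then $h=\frac12|p\,\cdot|^2$ is $1$-Lipschitz on $B(p,1)$, and $h(\gamma(s))-s^2$ is concave for every unit speed geodesic $\gamma$ in that ball. (The constant comes from $t\coth t\le2$ on $(0,1]$.) The cut locus of $p$ is a closed null set. Off it, $h$ is smooth and $-\nabla h(y)$ is the initial velocity of the shortest geodesic from $y$ to $p$, parametrized by $[0,1]$.

## 3 Smoothing partially convex functions

For a symmetric bilinear form $H$ on $T_yM$, put

$$\sigma_j(H)=\min\Big\{\sum_{a=1}^jH(v_a,v_a):\ v_1,\dots,v_j\text{ orthonormal}\Big\}.$$

If $\sigma_{q+1}(H)>0$, then $H$ has index at most $q$.

Call a function $f$ on an open set $U\subset M$ *semiconvex* if there is $C$ such that

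$$f(\gamma(s))+f(\gamma(-s))-2f(\gamma(0))\ge-Cs^2$$

for all unit speed geodesics $\gamma\colon[-s,s]\to U$. The exponential of a bounded semiconvex function is semiconvex, because $e^a+e^c-2e^b\ge e^b(a+c-2b)$.

**Lemma 3.1.** *Let $f\colon U\to\mathbb R$ be Lipschitz, semiconvex, and smooth off a closed null set $Z$. Suppose that $\operatorname{Hess}f\ge H$ on $U\setminus Z$, where $H$ is a bounded field of symmetric forms. For every compact $K\subset U$ and $\epsilon>0$ there is a Morse function $F$, defined near $K$, such that on $K$*

$$|F-f|<\epsilon\qquad\text{and}\qquad\sigma_j(\operatorname{Hess}F)>\inf_{U\setminus Z}\sigma_j(H)-\epsilon\quad\text{for all }j.$$

*Proof.* Embed $M$ smoothly in some $\mathbb R^D$ and let $\pi$ be the projection of a tubular neighborhood onto $M$. For small $t\in\mathbb R^D$ the maps $\Phi_t(y)=\pi(y+t)$ are defined near $K$, and they tend to the identity in $C^2$ as $t\to0$. Take a smooth $\rho\ge0$ of integral $1$, supported in $\{|t|<\eta\}$, and put

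$$F(y)=\int f(\Phi_t(y))\,\rho(t)\,dt.$$

This is the restriction of a mollification of $f\circ\pi$, so it is smooth. Below, $o(1)$ denotes quantities tending to $0$ uniformly as $\eta\to0$. Clearly $F=f+o(1)$ on $K$.

Fix $y\in K$ and orthonormal $v_1,\dots,v_j\in T_yM$, and let $c_{a,t}(s)=\Phi_t(\exp_ysv_a)$. At $s=0$ the velocities $w_a$ of these curves are orthonormal up to $o(1)$, and their covariant accelerations are $o(1)$. Since $t\mapsto\Phi_t(y)$ is a submersion, $\Phi_t(y)\notin Z$ for almost every $t$. For such $t$, the chain rule and the boundedness of $\nabla f$ and $H$ give

$$\sum_a(f\circ c_{a,t})''(0)\ \ge\ \sum_aH(w_a,w_a)-o(1)\ \ge\ \inf\sigma_j(H)-o(1).$$

Each $c_{a,t}$ stays within $O(s^2)$ of its tangent geodesic at $s=0$. As $f$ is Lipschitz and semiconvex, the second difference quotients of $f\circ c_{a,t}$ at $0$ are bounded below, uniformly in $t$ and in small $s$. Fatou's lemma therefore gives

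$$\sum_a\operatorname{Hess}F(v_a,v_a)\ \ge\ \int\sum_a(f\circ c_{a,t})''(0)\,\rho(t)\,dt\ \ge\ \inf\sigma_j(H)-o(1).$$

Take $\eta$ small, and make $F$ Morse by a $C^2$-small perturbation. □

## 4 Morse theory on a metric ball

By a *$q$-handlebody* we mean a compact smooth manifold built from the empty set by attaching finitely many handles of index at most $q$.

**Lemma 4.1.** *Let $F$ be a Morse function on $B(x,2r)\subset M$ and let $c\in\mathbb R$. Suppose that*

(i) *$F(x)\le c-1$, and $F>c$ on $S(x,r)$;*

(ii) *$\sigma_1(\operatorname{Hess}F)\ge-r^{-2}$;*

(iii) *$\sigma_{q+1}(\operatorname{Hess}F)>0$.*

*Then $\bar B=\bar B(x,r)$ is homeomorphic to a $q$-handlebody.*

*Proof.* Put $W=\bar B\cap\{F\le c\}$ and $A=\bar B\cap\{F\ge c\}$. Let $\gamma\colon[0,1]\to\bar B$ be any shortest geodesic from $x$ to a point $y\in A$. By (ii) we have $(F\circ\gamma)''\ge-1$, so Taylor's formula at $1$ gives

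$$\langle\nabla F(y),\gamma'(1)\rangle\ \ge\ F(y)-F(x)-\tfrac12\ \ge\ \tfrac12.\tag{4.1}$$

In particular, $F$ has no critical points in $A$. By (i), $W$ lies in the open ball. Hence $W$ is a compact smooth manifold whose boundary is the regular level $\bar B\cap\{F=c\}$. By (iii) and Morse theory, $W$ is a $q$-handlebody.

Let $\psi_t$ be the local flow of $\nabla F$. By (4.1) and the first variation formula, at points of $A$ both one-sided derivatives of $|x\,\cdot|$ along this flow are at least $1/(2r)$. The flow also increases $F$. So the trajectory of a point $z\in\partial W$ stays in $A$ until it first meets $S(x,r)$, at a finite time $\tau(z)>0$, and it leaves $\bar B$ immediately afterwards. It follows that $\tau$ is continuous. For the same reasons, the backward trajectory of any point of $A$ stays in $A$ until it meets $\partial W$, which it does exactly once.

Thus $(z,u)\mapsto\psi_{u\tau(z)}(z)$ is a continuous bijection from the compact space $\partial W\times[0,1]$ onto $A$, and hence a homeomorphism. So $\bar B=W\cup A$ is $W$ with a collar attached, and is homeomorphic to $W$. □

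## 5 Distance functions from a finite set

**Lemma 5.1.** *Let $X$ be an Alexandrov space of curvature $\ge-1$ and finite dimension $d\ge1$, and let $x_0\in X$. There are points $p_1,\dots,p_N\in B(x_0,\frac12)$ and numbers $\delta>0$ and $0<\ell<\frac18$ such that*

(a) *some subset of more than $(1+1/\delta)^{d-1}$ of the points has all pairwise distances greater than $8\delta$;*

(b) *$\max_i\frac12\big(|p_ix_0|^2-|p_iz|^2\big)\ge\ell\,|x_0z|$ whenever $|x_0z|\le\ell$.*

*Proof.* Both properties survive the addition of points, so we may arrange them separately.

Suppose that (a) cannot be arranged for any $\delta$. Taking maximal separated sets, we can then cover $B(x_0,\frac12)$, for every $\delta$, by at most $(1+1/\delta)^{d-1}$ closed balls of radius $8\delta$. Its Hausdorff dimension is then at most $d-1$, contrary to (A).

For (b), use (A) to choose finitely many shortest paths $[x_0p_i]$, with lengths in $(0,\frac12)$, whose directions form a $\pi/3$-net in the space of directions at $x_0$. Let $4\ell$ be the least of their lengths. If $0<t=|x_0z|\le\ell$, then a shortest path $[x_0z]$ makes an angle $\theta\le\pi/3$ with some $[x_0p_i]$. By (B), and by (C) applied in $\mathbb H^2$,

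$$\tfrac12|p_iz|^2\ \le\ \tfrac12|p_ix_0|^2-t\,|p_ix_0|\cos\theta+t^2\ \le\ \tfrac12|p_ix_0|^2-\ell t.\qquad\square$$

**Lemma 5.2.** *Let $M^n$ have $\sec\ge-1$, let $1\le d\le n$, and suppose that $p_1,\dots,p_N\in B(y,1)\subset M$ satisfy (a). Let $u_i\in T_yM$ be the initial velocity of a shortest geodesic from $y$ to $p_i$, parametrized by $[0,1]$. Then the form $Q=\sum_i\langle u_i,\cdot\rangle^2$ satisfies $\sigma_{n-d+1}(Q)\ge\delta^2$.*

*Proof.* Otherwise there is a subspace $E\subset T_yM$ of dimension $n-d+1$ such that the projection of every $u_i$ to $E$ is shorter than $\delta$.

The exponential map of $\mathbb H^2$ is $2$-Lipschitz on the unit disc, so (B) gives $|p_ip_j|\le2|u_i-u_j|$. The vectors corresponding to the subset in (a) are therefore more than $4\delta$ apart, and their projections to $E^\perp\cong\mathbb R^{d-1}$ are more than $2\delta$ apart. The $\delta$-balls in $E^\perp$ about these projections are disjoint and lie in a ball of radius $1+\delta$. Comparing volumes, there are at most $(1+1/\delta)^{d-1}$ of them, contrary to (a). □

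## 6 Topology of small balls

We now prove the stronger form of Theorem 1.1, which is [Kap05, Theorem 6.1 and Remarks 6.5, 6.7].

**Theorem 6.1.** *Let $M_m^n$ be Riemannian manifolds with $\sec\ge k$ that converge to an Alexandrov space $X$, and let $x_0\in X$. There is $r_0>0$ with the following property. If $0<r\le r_0$ and $x_m\to x_0$, then $\bar B(x_m,r)$ is homeomorphic to an $(n-\dim X)$-handlebody for all large $m$.*

*Proof.* Put $d=\dim X$. If $d=0$, then for large $m$ the ball is the whole closed manifold $M_m$, and any Morse function will do. Assume $d\ge1$.

Take $p_1,\dots,p_N$, $\delta$ and $\ell$ from Lemma 5.1. Choose $L$ with $e^{L\ell}>N+2$ and put $\Lambda=2NLe^{3L}$. Then choose $0<r_0\le\ell$ so small that

$$\Lambda r_0<1\qquad\text{and}\qquad n\Lambda r_0<L^2e^{-3L}\delta^2.\tag{6.1}$$

Fix $r\le r_0$ and $x_m\to x_0$. Pick points $p_i^m\in M_m$ converging to $p_i$, and define on $M_m$

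$$b_i^m(y)=\tfrac12\big(|p_i^mx_m|^2-|p_i^my|^2\big),\qquad f_m=\sum_{i=1}^Ne^{Lb_i^m/r}.$$

For all large $m$ the points $p_i^m$ lie in $B(x_m,\frac12)$ and satisfy (a), since these conditions are finitely many strict inequalities. Also, for all large $m$,

$$f_m(x_m)=N\qquad\text{and}\qquad f_m>N+2\ \text{ on }S(x_m,r).\tag{6.2}$$

Indeed, any sequence of points $y_m\in S(x_m,r)$ has a subsequence converging to a point of $S(x_0,r)$. Along it, (b) gives $\lim f_m(y_m)\ge e^{L\ell}>N+2$.

Fix such an $m$ and drop it from the notation. The ball $U=B(x,3r)$ lies in every $B(p_i,1)$. By (C), each $b_i$ is $1$-Lipschitz and semiconvex on $U$. Since $b_i(x)=0$, we have

$$e^{-3L}\le e^{Lb_i/r}\le e^{3L}\quad\text{on }U,$$

and $f$ is Lipschitz and semiconvex there.

Let $Z$ be the union of the cut loci of the $p_i$, and let $g$ be the metric of $M$. On $U\setminus Z$, in the notation of Lemma 5.2, we have $\nabla b_i=u_i$ and $\operatorname{Hess}b_i\ge-2g$. Hence

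$$r^2\operatorname{Hess}f=\sum_ie^{Lb_i/r}\Big(L^2\langle u_i,\cdot\rangle^2+Lr\operatorname{Hess}b_i\Big)\ \ge\ L^2e^{-3L}Q-\Lambda r\,g.$$

Write the right side as $r^2H$. The field $H$ is bounded, because $|u_i|<1$. By $Q\ge0$, Lemma 5.2 and (6.1),

$$r^2\sigma_1(H)\ge-\Lambda r_0>-1,\qquad r^2\sigma_{n-d+1}(H)\ge L^2e^{-3L}\delta^2-n\Lambda r_0>0.\tag{6.3}$$

Apply Lemma 3.1 with $K=\bar B(x,2r)$ and $\epsilon$ small. By (6.2) and (6.3), the resulting function $F$ satisfies the hypotheses of Lemma 4.1 with $c=N+2$ and $q=n-d$. □

*Proof of Theorem 1.1.* Collapsing the handles of a $q$-handlebody to their cores gives a simple homotopy equivalence with a finite CW complex of dimension at most $q$. Simple homotopy type is a topological invariant [Cha74], so Theorem 6.1 with $r=r_0$ gives the claim. □

## 7 Concluding remarks

**Remark 7.1.** The radius can be chosen independently of $n$. Fix $r_1\le\ell$ with $\Lambda r_1<1$, and take $r_0\le r_1$. For large $m$, (6.2) holds for all $r\in[r_0,r_1]$ at once, by the same compactness argument. Inequality (4.1) uses only hypotheses (i) and (ii), so it shows that $|x_m\,\cdot|$ has no critical points with values in $[r_0,r_1]$. By the isotopy lemma for distance functions [GS77], $\bar B(x_m,r_1)$ is homeomorphic to $\bar B(x_m,r_0)$.

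**Remark 7.2.** The bounds on collapsing codimension and the sphere theorem in [Kap05, §7] use only the statement of Theorem 6.1, not the function constructed in its original proof. Their derivations therefore apply without change.
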